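\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\str}{str}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\baselineskip=16pt

\title[ACM bundles on intersections of quadrics]{Low rank arithmetically Cohen-Macaulay bundles on intersections of quadrics}
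\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth $n$-dimensional complete intersection of $c$ quadrics. For $c=2$ we show that every arithmetically Cohen-Macaulay bundle on $X$ of rank less than $2^{[(n-1)/2]}$ is a direct sum of line bundles. This is the bound that Buchweitz, Greuel and Schreyer conjectured for hypersurfaces. It is attained, and for odd $n\geq 5$ we determine the bundles which attain it. For arbitrary $c$ we prove an exponential lower bound that depends only on $n$ and on the complexity of the bundle. It follows that the least rank of a non-split arithmetically Cohen-Macaulay bundle on $X$ is $2^{n/2+O(c)}$.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic $0$. Let $X\subset\p^{n+c}$ be a smooth complete intersection of dimension $n\geq1$, with homogeneous coordinate ring $R$. A vector bundle $E$ on $X$ is \textit{split} if it is a direct sum of twists of $\cO_X$. It is \textit{arithmetically Cohen-Macaulay (ACM)} if
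$$
H^i(X,E(j))=0\qquad\text{for all } j\in\Z \text{ and } 0<i<n .
$$
Equivalently, $M=\bigoplus_jH^0(X,E(j))$ is a maximal Cohen-Macaulay (MCM) module over $R$. The bundle splits exactly when $M$ is free. The central question about the ranks of such bundles is the following, where $[\,\cdot\,]$ is the integer part.

\begin{conjecture}[Buchweitz, Greuel and Schreyer \cite{BGS}]
On a smooth hypersurface of dimension $n$, every ACM bundle of rank less than $2^{[(n-1)/2]}$ splits.
\end{conjecture}

For quadrics this follows from Kn\"orrer's classification \cite{Kn}, and the spinor bundles attain the bound. In arbitrary degree, the rank $2$ case is due to Kleppe \cite{Kl} and the rank $3$ case to Tripathi \cite{Tr}. See \cite{Er} and \cite{BW} for more recent work.

On complete intersections, Biswas and Ravindra \cite{BR} treated rank $2$. More is known for Ulrich bundles, which are the ACM bundles with the largest possible number of generators. Eisenbud and Schreyer \cite{ES} described those on a smooth intersection of two quadrics in $\p^{2g+1}$ and showed that their least rank is $2^{g-1}$. Dhillon, Ramanathan and Visscher \cite{DRV} found a divisor of the rank of an Ulrich bundle which, for a fixed multidegree, grows exponentially with $n$.

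This article does not settle the conjecture for hypersurfaces of degree at least $3$. We prove its exact analogue, with no hypothesis on the ACM bundle, on intersections of two quadrics. Unlike quadrics, these varieties carry indecomposable ACM bundles of arbitrarily large rank.

\begin{theorem}\label{thm_two}
Let $X$ be a smooth complete intersection of two quadrics, of dimension $n$.
\begin{enumerate}
\item Every ACM bundle on $X$ of rank less than $2^{[(n-1)/2]}$ splits, and $X$ carries a non-split ACM bundle of rank $2^{[(n-1)/2]}$.
\item Suppose $n\geq5$ is odd. Up to twist, a non-split ACM bundle of rank $2^{(n-1)/2}$ is either an Ulrich bundle or the restriction of a spinor sheaf from a quadric containing $X$.
\end{enumerate}
\end{theorem}

One case in the proof comes from a result which holds for any number of quadrics. The \textit{complexity} of $E$ is the least integer $\kappa\geq0$ such that the Betti numbers of $M$ over $R$ satisfy $\beta_i^R(M)=O(i^{\kappa-1})$. A non-split ACM bundle has $1\leq\kappa\leq c$.

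\begin{theorem}\label{thm_main}
Let $X$ be a smooth complete intersection of quadrics, of dimension $n$ and of any codimension. Let $E$ be a non-split ACM bundle on $X$ of complexity $\kappa$. Then
$$
\rank E\ \geq\ 2^{[(n-3\kappa)/2]+1}.
$$
\end{theorem}

For $\kappa=1$ this is again $2^{[(n-1)/2]}$, and it is attained in every codimension (Remark \ref{rem_sharp}). The spinor bundle of a smooth quadric containing $X$ restricts to a non-split ACM bundle. So the least rank $\rho(X)$ of a non-split ACM bundle satisfies
$$
\left[\frac{n-3c}{2}\right]+1\ \leq\ \log_2\rho(X)\ \leq\ \left[\frac{n+c}{2}\right]-1 .
$$
For $\kappa\geq2$ we do not claim that Theorem \ref{thm_main} is sharp, and it says nothing when $3\kappa>n$.

\section{Preliminaries}

We collect here the results on free resolutions that we need. All modules are finitely generated and graded. If $M$ has finite projective dimension over a ring $A$, we write $\beta^A(M)=\sum_i\beta^A_i(M)$.

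Let $S$ be the coordinate ring of $\p^{n+c}$, and let $W\subset S_2$ be the $c$-dimensional space of quadrics vanishing on $X$. Thus $R=S/(W)$. For an $R$-module $M$ put
$$
\cV(M)=\{0\}\cup\{q\in W : \pd_{S/(q)}M=\infty\}.
$$

\begin{theorem}[Avramov \cite{Av}, Avramov-Buchweitz \cite{AB}]\label{thm_support}
The set $\cV(M)$ is a closed cone in $W$, and its dimension is the complexity of $M$.
\end{theorem}

Applying this to the ring $S/(W')$, for a subspace $W'\subset W$, gives
\begin{equation}\label{eqn_pd}
\pd_{S/(W')}M<\infty\quad\Longleftrightarrow\quad W'\cap\cV(M)=\{0\}.
\end{equation}

Now let $A$ be the coordinate ring of a smooth complete intersection $Y$ of positive dimension. We allow $Y$ to be a projective space. Let $\fm$ be the irrelevant ideal of $A$ and let $e=\dim A$. Fix a Noether normalization $T=k[y_1,\ldots,y_e]\subset A$ by linear forms. We use the following three facts.
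\begin{enumerate}
\item There is an \textit{Ulrich module} over $A$, that is, a nonzero MCM module $U$ generated in degree $0$ with $U=T\otimes_kU_0$ as a $T$-module \cite{HUB}. It satisfies $\fm U=(y_1,\ldots,y_e)U$ and $\dim_kU_0=\deg Y\cdot\rank U$.
\item Let $q\in A_2$ be nonzero, let $B=A/(q)$, and let $M$ be a $B$-module with $\pd_AM<\infty$ and $\pd_BM=\infty$. Then the minimal resolution of $M$ over $B$ is eventually given by a pair of $m\times m$ matrices $\phi,\psi$, where $m\geq1$. They have entries in $\fm$ and satisfy $\phi\psi=\psi\phi=q\cdot 1$ over $A$ \cite{Ei}.
\item In the situation of (2), Shamash's construction \cite{Ei} gives $\beta_j^B(M)\leq\sum_{i\geq0}\beta^A_{j-2i}(M)$. As $M$ has rank $0$ over $A$, its even and odd Betti numbers over $A$ have the same sum. Hence
\begin{equation}\label{eqn_shamash}
2m\leq\beta^A(M).
\end{equation}
\end{enumerate}

The next lemma compares Betti numbers with rank. The use of an Ulrich module for such comparisons is well known, see for instance \cite{IMW}. Its effect here is to remove the degree of $Y$ from the estimate.

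\begin{lemma}\label{lemma_upper}
Suppose that $X$ has codimension $\kappa$ in $Y$ and is cut out in $Y$ by $\kappa$ quadrics. Let $M$ be an MCM module of rank $r$ over $R$ with $\pd_AM<\infty$. Then $\beta^A(M)\leq4^{\kappa}r$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of $M$ over $A$. It has length $\kappa$. Let $U$ be an Ulrich module and put $u=\dim_kU_0$. Since $A$ is Gorenstein, $U$ is a syzygy of arbitrarily high order, and so $\Tor^A_i(M,U)=0$ for $i>0$. Thus $F\otimes_AU$ is a free resolution of $N=M\otimes_AU$ over $T$. It is minimal because $\fm U=(y_1,\ldots,y_e)U$. Therefore $\beta^T(N)=u\,\beta^A(M)$.

The module $N$ has dimension $e-\kappa$ and projective dimension $\kappa$ over $T$, so it is Cohen-Macaulay. The sheaf associated to $U$ is locally free on $Y$. Hence the multiplicity of $N$ is
$$
r\cdot\rank U\cdot\deg X=2^{\kappa}ru .
$$
Reducing modulo $e-\kappa$ general linear forms of $T$ preserves the Betti numbers. It leaves a module of length $2^{\kappa}ru$ over a polynomial ring in $\kappa$ variables. Computing $\Tor$ with the Koszul complex gives $\beta^T(N)\leq2^{\kappa}\cdot2^{\kappa}ru$. Now divide by $u$.
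\end{proof}

\section{A module over an exterior algebra}

We keep the notation $Y$, $A$, $e$, $T$, $U$ and $u=\dim_kU_0$. We need a lower bound for the integer $m$ in fact (2). When $A$ is a polynomial ring, the bound comes from the theory of Clifford modules. For general $A$ we attach to the factorization a module over an exterior algebra and show that it is free. The freeness criterion is a standard part of the Bernstein-Gelfand-Gelfand correspondence, see \cite{AAH}.

\begin{proposition}\label{prop_lower}
Let $q\in A_2$ define a smooth divisor on $Y$. Let $\phi,\psi$ be $m\times m$ matrices with entries in $\fm$, where $m\geq1$, such that $\phi\psi=\psi\phi=q\cdot1$. Then $m\geq2^{[(e-1)/2]}$.
\end{proposition}

\begin{proof}
Comparing terms of degree $2$ shows that the linear parts of $\phi$ and $\psi$ satisfy the same equations. So we may assume that all entries are linear forms. Put
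$$
D=\begin{pmatrix}0&\phi\\ \psi&0\end{pmatrix},\qquad H=\End_k(k^m\oplus k^m),\qquad \cH=A\otimes_kH .
$$
Call the diagonal blocks even and the off-diagonal blocks odd. Since $D^2=q$ is central, the formula
$$
\partial a=Da-(-1)^{|a|}aD
$$
defines an odd derivation of $\cH$ with $\partial^2=0$.

We claim that $\cH_{\fp}$ is contractible for every prime $\fp\neq\fm$. If $q\notin\fp$, then $\partial D=2q$ is an invertible scalar. If $q\in\fp$, then $A$ and $A/(q)$ are both smooth at $\fp$. So there is a $k$-derivation $v$ of $A_{\fp}$ for which $v(q)$ is a unit. Applying $v$ to the entries of $D^2=q$ gives $\partial(v(D))=v(q)$. In both cases $1=\partial b$ for some odd $b\in\cH_{\fp}$. Left multiplication by $b$ is a contraction, which proves the claim.

It follows that $\cH\otimes_AU$ has homology of finite length. As a $T$-module,
$$
\cH\otimes_AU=T\otimes_kL,\qquad\text{where } L=H\otimes_kU_0 .
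$$
The differential is $T$-linear and raises degrees by one. So it has the form $\sum_iy_i\otimes\theta_i$ with odd operators $\theta_i$ on $L$. The equation $\partial^2=0$ says that the $\theta_i$ make $L$ a module over the exterior algebra $\Lambda$ on $e$ generators. The complex
$$
0\to L\to T_1\otimes L\to T_2\otimes L\to\cdots
$$
computes $\Ext^*_{\Lambda}(k,L)$, and we have shown that it is exact in high degrees. Thus $L$ has finite injective dimension. As $\Lambda$ is a local self-injective algebra, $L$ is free. In particular
\begin{equation}\label{eqn_socle}
4m^2u=\dim L=2^e\dim\soc L,\qquad\text{where } \soc L=\bigcap_i\ker\theta_i .
\end{equation}

The identity matrix is a cycle. So $1\otimes U_0$ lies in the even part of $\soc L$, and \eqref{eqn_socle} gives $4m^2\geq2^e$. This proves the proposition when $e$ is even.

Suppose that $e$ is odd. The supertrace $\str\colon\cH\to A$ vanishes on boundaries. Hence the surjection $\str\otimes1\colon L\to U_0$ kills each $\theta_iL$. It also kills the odd part of $L$. So the even part of $L/\sum_i\theta_iL$ has dimension at least $u$. Since $L$ is free, the odd operator $\theta_1\cdots\theta_e$ maps $L/\sum_i\theta_iL$ isomorphically onto $\soc L$. Therefore the odd part of $\soc L$ also has dimension at least $u$. Now \eqref{eqn_socle} gives $4m^2\geq2^{e+1}$.
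\end{proof}

\section{Proof of the general bound}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $M$ be the module of sections of $E$ and let $r=\rank E$. By Theorem \ref{thm_support}, the cone $\cV(M)$ has dimension $\kappa\geq1$. Choose general subspaces $W'\subset W''\subset W$ of dimensions $c-\kappa$ and $c-\kappa+1$. Then $W'$ meets $\cV(M)$ only in $0$, whereas $W''$ meets it nontrivially. Put
$$
A=S/(W'),\qquad B=S/(W'')=A/(q).
$$
By \eqref{eqn_pd}, we have $\pd_AM<\infty$ and $\pd_BM=\infty$.

The complete intersections defined by $W'$ and $W''$ are smooth. Away from $X$ this is Bertini's theorem. Along $X$ it holds because the differentials of a basis of $W$ are independent there.

Let $m$ be the eventual value of $\beta_j^B(M)$. The ring $A$ has dimension $n+\kappa+1$. Combining Proposition \ref{prop_lower}, inequality \eqref{eqn_shamash} and Lemma \ref{lemma_upper}, we get
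\begin{equation}\label{eqn_chain}
2^{[(n+\kappa)/2]+1}\ \leq\ 2m\ \leq\ \beta^A(M)\ \leq\ 4^{\kappa}r .
\end{equation}
Dividing by $4^{\kappa}$ completes the proof.
\end{proof}

\begin{remark}\label{rem_sharp}
Suppose that $W$ contains a quadric $q$ of rank $n+2$, that is, a cone over a smooth $n$-dimensional quadric. A spinor module of $q$ is a non-free MCM module over $S/(q)$, of rank $2^{[(n-1)/2]}$ and with constant Betti numbers. Reducing it modulo the remaining equations gives a non-split ACM bundle on $X$ of the same rank and of complexity $1$. Smooth $X$ of this kind exist for every $c$: take the other $c-1$ quadrics general. For $c=2$ every smooth $X$ is of this kind, since the singular members of the pencil have corank $1$.
\end{remark}

\section{The sharp bound for two quadrics}

In this section $X\subset\p^{2g+1}$ is a smooth intersection of two quadrics, so that $n=2g-1$ with $g\geq1$. Let $\Gamma$ be the double cover of the pencil branched at its $2g+2$ singular members. It is a smooth curve of genus $g$.

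The algebra $C=\Ext_R^*(k,k)$ is the graded Clifford algebra of the pencil. It is finite over a central polynomial ring $k[s_1,s_2]$ generated in degree $2$. For an $R$-module $M$ and $\ell\in\Z$, we call the graded $C$-module
$$
\bigoplus_i\Ext^i_R(M,k)_{-i-\ell}
$$
the $\ell$'th \textit{strand} of $M$. Only finitely many strands are nonzero.

Let $D_{sg}(R)$ be the bounded derived category of graded $R$-modules modulo perfect complexes. Each object is isomorphic to a unique MCM module without free summands. The modules that represent its shifts are the images of the differentials in its minimal complete resolution \cite{Bu}. We use the following form of Koszul duality. It is due to Buchweitz \cite[Appendix]{BEH} and Kapranov \cite{Ka}; see also \cite{Ku} and \cite{ES}.

\begin{theorem}[Buchweitz, Kapranov]\label{thm_koszul}
\mbox{}
\begin{enumerate}
\item The category of finitely generated graded $C$-modules, modulo those of finite length, is equivalent to the category of coherent sheaves on $\Gamma$.
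\item There is an exact contravariant equivalence $\Phi\colon D_{sg}(R)\to D^b(\Gamma)$. The cohomology sheaves of $\Phi(M)$ correspond under \textup{(1)} to the strands of $M$.
\end{enumerate}
\end{theorem}

The equivalence in (1) is a Morita equivalence: the even part of $C$ defines a split Azumaya algebra of degree $2^g$ on $\Gamma$. Let a $C$-module $K$ correspond to a sheaf of rank $\mu$. Then the even and odd parts of $K$ each have rank $2^{g+1}\mu$ over $k[s_1,s_2]$, so that
\begin{equation}\label{eqn_growth}
\dim K_i=2^g\mu\, i+O(1).
\end{equation}
If the sheaf is torsion of length $\nu$, then $\dim K_i=2^g\nu$ for $i\gg0$. If $K$ is free over $k[s_1,s_2]$, then the sheaf is locally free.

\begin{lemma}\label{lemma_hvector}
Let $M$ be an MCM module of rank $r$ such that $\Phi(M)$ is a shift of a sheaf of rank $\mu\geq1$. Then $r\geq2^{g-2}\mu$. If equality holds, then a twist of $M$ is an Ulrich module.
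\end{lemma}

\begin{proof}
Let $\bar R$ and $\bar M$ be the reductions modulo $2g$ general linear forms. The Hilbert series of $\bar R$ is $(1+t)^2$. The Hilbert series $h(t)$ of $\bar M$ has nonnegative coefficients, and $h(1)=4r$. The graded Betti numbers of $\bar M$ over $\bar R$ are those of $M$ over $R$.

By hypothesis exactly one strand of $M$ is infinite, say the $\ell$'th. Therefore
$$
h(t)=(1+t)^2\Big(t^{\ell}\sum_i\beta_i^R(M)(-t)^i+p(t)\Big)
$$
for some Laurent polynomial $p$. By \eqref{eqn_growth} we have $\beta_i^R(M)=2^g\mu\,i+O(1)$. Letting $t$ decrease to $-1$ gives $|h(-1)|=2^g\mu$. Hence $4r=h(1)\geq2^g\mu$.

If equality holds, then $\bar M$ lives in degrees of one parity. So it is killed by all linear forms, and it is a direct sum of twists of $k$. The minimal resolution of $k$ over $\bar R$ is infinite and linear. Thus each degree that occurs in $\bar M$ gives an infinite strand. Only one degree can occur, which is the Ulrich condition up to twist.
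\end{proof}

\subsection{Line bundles and linear spaces}

When $\mu=1$, Lemma \ref{lemma_hvector} misses the desired bound by a factor of $2$. We handle this case by listing the modules that occur. The geometry behind the list is Reid's description \cite{Re} of the linear spaces on $X$. Their complete resolutions were studied in \cite{ES}. We include proofs of the two statements that we need.

The variety $X$ contains linear spaces of dimension $g-1$ and none of dimension $g$ \cite{Re}. For a linear space $\Pi\subset\p^{2g+1}$ write $P_{\Pi}$ for its coordinate ring. Let $\Pi\subset X$ have dimension $g-1$. Then $P_{\Pi}$ is the quotient of $S$ by $g+2$ linear forms. Its minimal resolution $F$ over $R$ is the one constructed by Tate \cite{Ta}. Thus
\begin{equation}\label{eqn_tate}
F_i=R(-i)^{a_i},\qquad \sum_ia_it^i=\frac{(1+t)^{g+2}}{(1-t^2)^2}=\frac{(1+t)^g}{(1-t)^2},
\end{equation}
and $\Ext^*_R(P_{\Pi},k)$ is free over $k[s_1,s_2]$. Since $a_i=2^gi+O(1)$, each $\Phi(P_{\Pi}(a))$ is a shift of a line bundle.

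\begin{lemma}\label{lemma_all_line_bundles}
Every line bundle on $\Gamma$ is a shift of $\Phi(P_{\Pi}(a))$ for some $(g-1)$-plane $\Pi\subset X$ and some $a\in\Z$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of line bundles that arise in this way. It is nonempty. So it suffices to show that $\cS$ is stable under $\cL\mapsto\cL(\pm x)$ for all $x\in\Gamma$.

Fix $\Pi$ and a member $Q=V(q)$ of the pencil. If $Q$ is smooth, it contains two $g$-planes $\Sigma\supset\Pi$, one from each ruling. If $Q$ is singular, let $\Sigma$ be the span of $\Pi$ and the vertex. Let $q'$ be a second generator of the pencil. It does not vanish on $\Sigma$, so it is a nonzerodivisor on $P_{\Sigma}$. Put $N_{\Sigma}=P_{\Sigma}/(q')$. Then
$$
\Ext^*_R(N_{\Sigma},k)=\Ext^*_{S/(q)}(P_{\Sigma},k),
$$
and $C$ acts on this module through the graded Clifford algebra of $q$. By \cite{BEH}, it agrees in high degrees with the simple Clifford module attached to the ruling of $\Sigma$, and different rulings give non-isomorphic modules. It is a single strand, with $\ell=0$. Hence $\Phi(N_{\Sigma})$ is a skyscraper sheaf of length one at a point over $Q$. As $Q$ and $\Sigma\supset\Pi$ vary, every point of $\Gamma$ occurs.

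Twisting a module only renumbers and regrades its strands. Regrading is an autoequivalence of the category of sheaves on $\Gamma$, so it permutes the simple objects. Thus for each fixed $a$, the objects $\Phi(N_{\Sigma}(a))$ also run through all the sheaves $\cO_x$. They sit in the same cohomological degree as $\Phi(P_{\Pi}(a))$.

The restriction of $q'$ to $\Sigma$ is a product of two linear forms. One defines $\Pi$, and the other defines a $(g-1)$-plane $\Pi'\subset X$, possibly equal to $\Pi$. This gives an exact sequence
\begin{equation}\label{eqn_residual}
0\to P_{\Pi'}(a-1)\to N_{\Sigma}(a)\to P_{\Pi}(a)\to0 .
\end{equation}
Apply $\Phi$. Up to a common shift, $\Phi(P_{\Pi'}(a-1))$ is the cone of a map $\cL\to\cO_x$, where $\cL$ is the line bundle of $P_{\Pi}(a)$. The cone has only one cohomology sheaf, so the map is nonzero. Therefore the cone is $\cL(-x)[1]$, and $\cL(-x)\in\cS$.

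Now exchange the roles of $\Pi$ and $\Pi'$ in \eqref{eqn_residual}, and replace $a$ by $a+1$. The same argument gives $\cL(x)\in\cS$ for every $x$.
\end{proof}

\begin{lemma}\label{lemma_ranks}
Let $M$ be an MCM module without free summands such that $\Phi(M)$ is a shift of a line bundle. Then for some $i\in\Z$,
$$
\rank M=\sum_{j=0}^{g-1}\binom{g-1}{j}\max(i-j,\ j+1-i).
$$
In particular $\rank M\geq2^{g-1}$, and the inequality is strict when $g\geq3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_all_line_bundles}, a twist of $M$ is the image of a differential in the minimal complete resolution of some $P=P_{\Pi}$. We construct this resolution from the complex $F$ of \eqref{eqn_tate}.

The module $P$ is Cohen-Macaulay of codimension $g$ over $R$. We have $\omega_R=R(2-2g)$ and $\omega_P=P(-g)$. So the only nonzero $\Ext_R^j(P,R)$ is $\Ext^g_R(P,R)=P(g-2)$. Let $G$ be the dual complex of $F$, indexed and twisted so that
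$$
G_i=F_{g-i}^{\vee}(2-g)=R(2-i)^{a_{g-i}} .
$$
Its only homology is $H_0(G)=P$, so there is a quasi-isomorphism $F\to G$. The entries of this map have degree $2$. Its shifted cone, with terms $F_i\oplus G_{i+1}$, is therefore a minimal exact complex of free modules that agrees with $F$ in high degrees. It is the minimal complete resolution of $P$.

Let $e_i$ be the rank of $F_i\to F_{i-1}$, with $e_i=0$ for $i\leq0$. Both $F$ and $G$ are exact over the fraction field of $R$. So the $i$'th differential of the cone has rank $e_i+e_{g-i}$. From $e_i+e_{i+1}=a_i$ and \eqref{eqn_tate} we get
$$
\sum_ie_it^i=\frac{t(1+t)^{g-1}}{(1-t)^2},\qquad\text{that is,}\qquad e_i=\sum_{j=0}^{g-1}\binom{g-1}{j}\max(i-j,0).
$$
Replacing $j$ by $g-1-j$ gives
$$
e_{g-i}=\sum_{j=0}^{g-1}\binom{g-1}{j}\max(j+1-i,0).
$$
Adding the two expressions gives the stated formula. Each maximum in that formula is at least $1$, with equality only for $j=i-1$ and $j=i$. The last assertion follows.
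\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_two}]
A non-split ACM bundle of rank $2^{[(n-1)/2]}$ was given in Remark \ref{rem_sharp}. We prove the lower bound. If $n=2g$, restrict to a smooth hyperplane section. This preserves the rank and the number of generators of the module, and it does not change $[(n-1)/2]$. So we may assume that $n=2g-1$.

Let $E$ be a non-split ACM bundle of rank $r$, with module of sections $M$. Passing to a direct summand, we may assume that $M$ is indecomposable and not free. Then $\Phi(M)$ is an indecomposable object of $D^b(\Gamma)$. As $\Gamma$ is a smooth curve, it is a shift of a sheaf. Let $\mu$ be the rank of this sheaf.
\begin{itemize}
\item If $\mu=0$, the Betti numbers of $M$ are bounded. Theorem \ref{thm_main} with $\kappa=1$ gives $r\geq2^{g-1}$.
\item If $\mu=1$, Lemma \ref{lemma_ranks} gives $r\geq2^{g-1}$.
\item If $\mu\geq2$, Lemma \ref{lemma_hvector} gives $r\geq2^{g-2}\mu\geq2^{g-1}$.
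\end{itemize}
This proves (1).

For (2), let $g\geq3$ and let $E$ be non-split of rank $r=2^{g-1}$. By (1) it is indecomposable. Lemmas \ref{lemma_hvector} and \ref{lemma_ranks} leave only the cases $\mu=2$ and $\mu=0$. If $\mu=2$, then equality holds in Lemma \ref{lemma_hvector}, so a twist of $E$ is Ulrich.

If $\mu=0$, let $\nu$ be the length of the torsion sheaf, so that $\beta_i^R(M)=2^g\nu$ for $i\gg0$. Here $\kappa=1$, so $B=R$ in the proof of Theorem \ref{thm_main}. Then \eqref{eqn_chain} gives $2^g\nu=m\leq2r=2^g$, and hence $\nu=1$. By the proof of Lemma \ref{lemma_all_line_bundles}, $M$ is isomorphic in $D_{sg}(R)$ to a shift of some $N_{\Sigma}=P_{\Sigma}/(q')$. Over $S/(q)$, every shift of $P_{\Sigma}$ is represented by a twist of a spinor module \cite{BEH}. The reduction of that module modulo $q'$ is an MCM module over $R$ without free summands, so it is isomorphic to $M$.
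\end{proof}

\end{document}
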